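# A short proof of the Hardy field Szemerédi theorem, without nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frantzikinakis and Wierdl proved that the common difference in Szemerédi's theorem can be taken of the form $[a(n)]$ whenever $a$ belongs to a Hardy field and grows strictly between two consecutive powers of $x$. We deduce this directly from Szemerédi's theorem, using the Cauchy–Schwarz inequality and Bochner's theorem. The proof needs no ergodic structure theory, uniformity norms, nilmanifolds or exponential sum estimates. The same argument gives the multidimensional version.

## 1. Introduction

Write $[x]$ for the integer part of $x$, and $a\prec b$ if $a(x)/b(x)\to0$ as $x\to\infty$. A *Hardy field* is a field of germs at $+\infty$ of real functions that is closed under differentiation. A nonzero element is invertible, so it has no large zeros. Applying this to derivatives shows that every element is eventually monotone and has a limit in $[-\infty,\infty]$. We need no other facts about Hardy fields.

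**Theorem A** (Frantzikinakis–Wierdl [FW]). *Let $a$ belong to a Hardy field and satisfy $x^k\prec a(x)\prec x^{k+1}$ for some integer $k\ge0$. Let $\ell\in\mathbb N$. Then every $\Lambda\subset\mathbb Z$ of positive upper density contains a progression*
$$\{m,\ m+[a(n)],\ \dots,\ m+\ell[a(n)]\}$$
*with $m\in\mathbb Z$, $n\in\mathbb N$ and $[a(n)]\ne0$.*

### Previous work

The proof in [FW] has three parts. Exponential sum estimates locate polynomial blocks in the range of $[a(n)]$. An induction on polynomial families, Leibman's theorem on characteristic factors and the Host–Kra structure theorem [HK] then reduce the problem to nilsystems. These are handled by an extension of the Green–Tao equidistribution theorem [GT], Ziegler's limit formula and a uniform form of Szemerédi's theorem.

Frantzikinakis [F] weakened the growth hypothesis and proved mean convergence results. Bergelson, Moreira and Richter [BMR] treated general families of Hardy field functions. Bergelson and Reilly [BR] showed, for nearest-integer rounding, that the set of good $n$ contains arbitrarily long intervals. These proofs also use the Host–Kra theorem and equidistribution on nilmanifolds. I know of no earlier proof of Theorem A that avoids them.

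Less is known in higher dimensions, or equivalently for commuting transformations. Daskalakis [D] treated two transformations and $a(x)=x^c$ with $1<c<23/22$. Frantzikinakis and Kuca [FKu] treated two transformations and a general class of Hardy field functions, leaving open the case of more transformations.

### What is new

We give a proof that uses neither the structure theorem nor any substitute for it. It yields the following statement. The case $D=1$ gives Theorem A, since $|a(n)|\to\infty$.

**Theorem 1.** *Let $a$ be as in Theorem A, let $D,\ell\in\mathbb N$, and put $Q=\{0,\dots,\ell\}^D$. If $\Lambda\subset\mathbb Z^D$ has positive upper density, then for infinitely many $n$ there is $m\in\mathbb Z^D$ with $m+[a(n)]Q\subset\Lambda$.*

As far as I know, Theorem 1 is new for $D\ge2$ and $k\ge1$. The dimension plays no role before Section 5. The only deep input is the classical theorem with unrestricted differences.

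**Theorem S** (Szemerédi [S] for $D=1$; Furstenberg–Katznelson [FKa] in general). *Given $D,\ell\in\mathbb N$ and $\delta>0$, there is $K$ such that every subset of $\{1,\dots,K\}^D$ with at least $\delta K^D$ elements contains $b+cQ$ for some $b\in\mathbb Z^D$ and $c\in\mathbb N$.*

We also use **Bochner's theorem** in the following form. Suppose $\rho$ is a continuous even real function on a Euclidean space and all matrices $(\rho(y_i-y_j))_{i,j}$ are positive semidefinite. Then $\rho(y)=\int\cos(\xi\cdot y)\,d\sigma(\xi)$ for some finite positive measure $\sigma$.

### The idea and its sources

Let $\Phi(t)$ measure the density of progressions with real difference $t$ in a neighbourhood of $\Lambda$. Its mean value is positive by Theorem S. We show that averages of $\Phi(a(n)+w)$ over suitable intervals of $n$ are asymptotically independent of $w$. Averaging over $w$ then shows that they converge to the mean value of $\Phi$.

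To prove the independence, we take differences with steps $[h_jH]$, where $H\approx|a^{(k+1)}|^{-1/(k+1)}$. At this scale the differences of order $k+1$ converge to constants. Since $H\to\infty$, the $h_j$ act as *real* parameters, and we may discard a null set of them. This removes every obstruction to the independence.

The induction is Bergelson's PET induction [B]. Austin [A2] used generic real parameters to prove invariance of limits for polynomial flows in continuous time, and our choice of scale makes that idea available for an integer sequence. Treating $a$ as a polynomial on short intervals goes back to [FW, F]. The genericity argument is in the style of Pugh and Shub [PS]. Lemma 2 is a weak form of the convergence theorems of Tao [T] and Austin [A1], and its proof adapts ideas of Austin and of Walsh [W]. Section 5 uses Varnavides' averaging argument [V]. No result of these papers is assumed.

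## 2. Correlations have a mean value

All functions are real valued. For a finite-dimensional Euclidean space $X$, let $UC(X)$ be the space of bounded uniformly continuous functions on $X$. An *invariant mean* on $X$ is a translation-invariant linear functional $\mu$ on $UC(X)$ with $\inf f\le\mu(f)\le\sup f$. We also write $\mu_xf(x)$ for $\mu(f)$.

Given any sequence of balls with radii tending to infinity, the limit of the averages over them along a nonprincipal ultrafilter is an invariant mean. If $\mu$ and $\lambda$ are invariant means on $X$ and $V$, then $\lambda_u\mu_x$ is an invariant mean on $X\times V$. We write $L^2(\mu)$ for the Hilbert space obtained from $UC(X)$ with the inner product $\langle f,f'\rangle=\mu(ff')$.

A *correlation* on a Euclidean space $V$ is a function of the form
$$\Phi(v)=\mu_x\prod_{i=1}^s f_i(x+L_iv), \tag{1}$$
where $\mu$ is an invariant mean on some $X$, each $f_i\in UC(X)$, and each $L_i:V\to X$ is linear.

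Correlations are bounded and uniformly continuous. Their translates and their restrictions to subspaces are again correlations. By invariance of $\mu$, subtracting the same linear map from all the $L_i$ does not change $\Phi$.

**Lemma 2.** *All invariant means on $V$ give a correlation $\Phi$ the same value, written $M\Phi$ or $M_{v\in V}\Phi(v)$. Consequently the average of $\Phi$ over a ball tends to $M\Phi$ as the radius tends to infinity, uniformly in the centre.*

*Proof.* We use induction on $s$. If $s=1$, then $\Phi$ is constant. For $s>1$ we may assume $L_s=0$, so that
$$\Phi(v)=\langle U(v),f_s\rangle,\qquad U(v)=\prod_{i<s}f_i(\,\cdot+L_iv).$$
For each invariant mean $\lambda$ on $V$, the Riesz representation theorem gives $U_\lambda\in L^2(\mu)$ with $\langle U_\lambda,f\rangle=\lambda_v\langle U(v),f\rangle$ for all $f\in L^2(\mu)$. By invariance of $\lambda$,
$$\langle U(v),U_\lambda\rangle=\lambda_u\langle U(v),U(v+u)\rangle=\lambda_u\mu_x\prod_{i<s}\tilde f_i(x+L_iv,u),$$
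where $\tilde f_i(x,u)=f_i(x)f_i(x+L_iu)$.

As a function of $v$, this is a correlation with $s-1$ factors, with $X\times V$ in place of $X$. By induction, any other invariant mean $\lambda'$ gives it the same value as $\lambda$. That is,
$$\langle U_{\lambda'},U_\lambda\rangle=\langle U_\lambda,U_\lambda\rangle.$$
The same holds with $\lambda$ and $\lambda'$ exchanged, so $\|U_\lambda-U_{\lambda'}\|^2=0$. Hence $\lambda(\Phi)=\lambda'(\Phi)$.

If the last assertion failed, some sequence of growing balls would produce an invariant mean with a different value. ∎

We extend $M$ linearly to linear combinations of correlations. On a product space, $M$ may be computed one variable at a time, since an iterated invariant mean is an invariant mean.

## 3. The choice of scale

Call a function $a$ *admissible of order* $d\ge1$ if, for large $x$, it is of class $C^{d+1}$ with $a^{(d)}(x)\neq0$, and
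$$g=|a^{(d)}|^{-1/d}\quad\text{satisfies}\quad g(x)\to\infty,\qquad g'(x)\to0 .$$
For example, $\pm\sqrt x$ is admissible of order $1$.

**Lemma 3.** *If $a$ is as in Theorem A and $k\ge1$, then $a$ is admissible of order $d=k+1$.*

*Proof.* Each derivative of $a$ has a limit, so L'Hôpital's rule gives $|a^{(k)}|\to\infty$ and $a^{(d)}\to0$. Thus $a^{(d)}$ is a nonzero element of the Hardy field, and $g\to\infty$. Moreover,
$$|g'|^d=d^{-d}\,\big|(a^{(d+1)})^d/(a^{(d)})^{d+1}\big|$$
has a limit in $[0,\infty]$. If this limit were nonzero, then eventually $g'\ge c>0$, and so $a^{(d)}=O(x^{-d})$. Since $d\ge2$, this would make $a^{(k)}$ bounded, a contradiction. ∎

Fix an admissible $a$ of order $d$. For large integers $N$ put
$$H_N=[g(N)],\qquad \varepsilon_N=\sup_{x\ge N}|g'(x)|,\qquad I_N=\mathbb Z\cap\big[N,\ N+\varepsilon_N^{-1/2}H_N\big].$$
Then $H_N\to\infty$ and $|I_N|/H_N\to\infty$. We write $\mathbb E_n$ for the average over $n\in I_N$. Our goal in this section and the next is the following.

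**Theorem 4.** *For every correlation $\Phi$ on $\mathbb R$, we have $\mathbb E_n\Phi(a(n))\to M\Phi$ as $N\to\infty$.*

Replacing $a$ by $-a$ and $\Phi(t)$ by $\Phi(-t)$ if necessary, we assume $a^{(d)}>0$. For $N\le x\le N+2|I_N|$ we have $|g(x)-g(N)|\le2\varepsilon_N|I_N|=o(H_N)$. Therefore
$$H_N^d\,a^{(d)}(x)\to1\quad\text{uniformly for }N\le x\le N+2|I_N|. \tag{2}$$

We will prove Theorem 4 for $a$ and its differences together. For $r\ge0$, let $V_r$ be the Euclidean space of vectors $y=(y_J)$ indexed by the subsets $J\subset\{1,\dots,r\}$. For $h\in(0,\infty)^r$ put
$$\Delta_jf(n)=f(n+[h_jH_N])-f(n),\qquad \Delta_J=\prod_{j\in J}\Delta_j,\qquad h_J=\prod_{j\in J}h_j,$$
and
$$A_N^h(n)=\big(\Delta_Ja(n)\big)_J\in V_r .$$

Fix $h$. If $|J|=d$, then $\Delta_Ja(n)$ is the integral of $a^{(d)}(n+\sum_{j\in J}s_j)$ over the box $0\le s_j\le[h_jH_N]$. By (2), it tends to $h_J$, uniformly for $N\le n\le N+\frac32|I_N|$. Taking further differences shows that $\Delta_Ja(n)\to0$ uniformly on $I_N$ when $|J|>d$.

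Accordingly, let $z(h)\in V_r$ have coordinates $h_J$ for $|J|=d$ and $0$ otherwise, and let
$$W_r=\{y\in V_r:\ y_J=0\text{ whenever }|J|\ge d\}.$$
We have shown that, uniformly for $n\in I_N$,
$$A_N^h(n)=z(h)+b_N^h(n)+o(1)\qquad\text{with }b_N^h(n)\in W_r. \tag{3}$$

## 4. The main induction

The next proposition says that a correlation cannot distinguish $b_N^h(n)$ from a point spread uniformly over $W_r$.

**Proposition 5.** *Let $r\ge0$ and let $\Phi$ be a correlation on $V_r$. For almost every $h\in(0,\infty)^r$,*
$$\lim_{N\to\infty}\mathbb E_n\Phi\big(A_N^h(n)\big)=M_{y\in W_r}\Phi\big(z(h)+y\big).$$

When $r=0$, the parameter space is a single point of mass one, $V_0=W_0=\mathbb R$, and $z=0$. So that case is Theorem 4.

*Proof.* A linear map $L:V_r\to X$ has the form $Ly=\sum_Jy_Jc_J$ with $c_J\in X$. Call $L$ *active* if it does not vanish on $W_r$. The *order* of an active map is the least $|J|$ with $c_J\ne0$, which lies in $\{0,\dots,d-1\}$. Its *leading part* is the sum of the terms $y_Jc_J$ with this value of $|J|$.

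Write $\Phi$ as in (1). The *type* of this representation is $(\tau_0,\dots,\tau_{d-1})$, where $\tau_j$ is the number of distinct leading parts among the active $L_i$ of order $j$. Types are well ordered lexicographically. We use induction on the type, for all $r$ at once.

If no $L_i$ is active, then $\Phi$ is invariant under translation by $W_r$, and the result follows from (3). Otherwise put $W=W_r$ and write
$$\Phi(y)=\langle F(y),U(y)\rangle,$$
where $U(y)$ is the product of the functions $f_i(\,\cdot+L_iy)$ with $L_i$ active, and $F(y)$ is the product of the others. Both are bounded uniformly continuous maps $V_r\to L^2(\mu)$, and $F$ is invariant under translation by $W$.

Fix $w\in W$ and put $G(y)=U(y+w)-U(y)$. In Steps 1–3 we prove that
$$\big\|\mathbb E_nG\big(A_N^h(n)\big)\big\|\to0\qquad\text{for almost every }h. \tag{4}$$

**Step 1: differencing lowers the type.** Identify $V_{r+1}$ with $V_r\times V_r$, so that in a pair $(y,y')$ the entry $y'_J$ is the coordinate indexed by $J\cup\{r+1\}$. Put
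$$\Psi(y,y')=\langle G(y+y'),G(y)\rangle .$$
This is a signed sum of four correlations on $V_{r+1}$. Each uses the maps $L_iy$ and $L_i(y+y')$ with $L_i$ active, since the shifts by $w$ can be absorbed into the functions $f_i$.

Among the active $L_i$, choose one, $L_*$, of largest order $e$. Subtracting $L_*y$ from all the maps gives
$$(L_i-L_*)y\qquad\text{and}\qquad (L_i-L_*)y+L_iy' .$$
The term $L_iy'$ involves only index sets of size greater than the order of $L_i$. There are therefore three cases.

- If $L_i$ has order less than $e$, both new maps have the same order and leading part as $L_i$.
- If $L_i$ has order $e$ and its leading part differs from that of $L_*$, both new maps have order $e$. Their leading part is that of $L_i$ minus that of $L_*$.
- If $L_i$ has the same leading part as $L_*$, each new map is inactive or has order greater than $e$.

Thus $\tau_0,\dots,\tau_{e-1}$ are unchanged and $\tau_e$ drops by one. By induction and linearity, the conclusion of the proposition holds for $\Psi$.

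To spell this out, let
$$W'=\{y\in V_r:\ y_J=0\text{ whenever }|J|\ge d-1\}\subset W,$$
and let $\zeta(h)\in W$ have coordinates $h_J$ for $|J|=d-1$ and $0$ otherwise. For $t>0$, the definitions give
$$W_{r+1}=W\times W',\qquad z(h,t)=\big(z(h),\,t\zeta(h)\big),$$
$$A_N^{(h,t)}(n)=\big(A_N^h(n),\ A_N^h(n+[tH_N])-A_N^h(n)\big).$$
Put $u_N(n)=G(A_N^h(n))$ and $c_N(j)=\mathbb E_n\langle u_N(n+j),u_N(n)\rangle$. By Fubini's theorem, almost every $h$ has the property that, for almost every $t>0$,
$$c_N([tH_N])\ \longrightarrow\ \gamma_h(t):=M_{(y,y')\in W\times W'}\Psi\big(z(h)+y,\ t\zeta(h)+y'\big). \tag{5}$$

**Step 2: van der Corput's argument.** For $v\in V_r$ and $y'\in W$ put
$$\rho_v(y')=M_{y\in W}\langle G(v+y+y'),G(v+y)\rangle .$$
This is bounded and uniformly continuous in $(v,y')$. For $y_i,y_j\in W$, invariance of $M$ gives
$$\rho_v(y_i-y_j)=M_{y\in W}\langle G(v+y+y_i),G(v+y+y_j)\rangle .$$
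So $\rho_v$ is even and positive definite. By Bochner's theorem, $\rho_v(y')=\int\cos(\xi\cdot y')\,d\sigma_v(\xi)$ for a finite positive measure $\sigma_v$ on $W$.

Let $E\subset W$ be a subspace, with orthogonal complement $E^\perp$ in $W$, and let $p\in W$. By dominated convergence,
$$\lim_{R\to\infty}\ \operatorname*{avg}_{y'\in E,\ |y'|\le R}\ \rho_v(p+y')=\int_{E^\perp}\cos(\xi\cdot p)\,d\sigma_v(\xi). \tag{6}$$
Computing the mean in (5) first in $y$ and then in $y'$, we obtain
$$\gamma_h(t)=\int_{(W')^\perp}\cos\big(t\,\xi\cdot\zeta(h)\big)\,d\sigma_{z(h)}(\xi). \tag{7}$$

Take $h$ as in (5), fix $R\in\mathbb N$, and put $P=RH_N$. Then $P\to\infty$ and $P=o(|I_N|)$. Shifting $n$ by at most $P$ therefore changes the average of a bounded sequence by $o(1)$. Together with the Cauchy–Schwarz inequality, this gives
$$
\begin{aligned}
\|\mathbb E_nu_N(n)\|^2&\le\mathbb E_n\Big\|\frac1P\sum_{j=0}^{P-1}u_N(n+j)\Big\|^2+o(1)\\
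&=\frac2P\sum_{j=0}^{P-1}\Big(1-\frac jP\Big)c_N(j)+o(1)\\
&=\frac2R\int_0^R\Big(1-\frac tR\Big)c_N([tH_N])\,dt+o(1).
\end{aligned}
$$
Let $N\to\infty$, using (5) and dominated convergence. Then insert (7) and let $R\to\infty$. The quantity $\frac2R\int_0^R(1-\frac tR)\cos(\theta t)\,dt$ is bounded by $1$, equals $1$ if $\theta=0$, and tends to $0$ otherwise. Hence, for almost every $h$,
$$\limsup_{N\to\infty}\|\mathbb E_nu_N(n)\|^2\le\sigma_{z(h)}(E_h^\perp),\qquad\text{where }E_h=W'+\mathbb R\,\zeta(h). \tag{8}$$

**Step 3: the bound vanishes for almost every $h$.** First fix $v\in V_r$. By the definition of $G$, we have $\rho_v(y')=\beta(y'+w)-\beta(y')$ for the bounded continuous function
$$\beta(y')=M_{y\in W}\langle U(v+y+y'),G(v+y)\rangle.$$
So the averages of $\rho_v$ over large balls in $W$ tend to zero. By (6), $\sigma_v(\{0\})=0$.

Next, each nonzero $\xi\in W$ lies in $E_h^\perp$ only for a null set of $h$. This is clear unless $\xi\perp W'$. If $\xi\perp W'$, then $\xi_J\neq0$ for some $J$ with $|J|=d-1$. So
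$$\xi\cdot\zeta(h)=\sum_{|J|=d-1}\xi_Jh_J$$
is a nonzero polynomial in $h$, and its zero set is null. Fubini's theorem now gives $\sigma_v(E_h^\perp)=0$ for almost every $h$.

It follows that, for almost every $h$, we have $\sigma_v(E_h^\perp)=0$ for all $v$ with rational coordinates. By (6),
$$|\sigma_v(E_h^\perp)-\sigma_{v'}(E_h^\perp)|\le\sup_{W}|\rho_v-\rho_{v'}|,$$
so $\sigma_v(E_h^\perp)$ is continuous in $v$. For these $h$ it therefore vanishes for *every* $v$, and in particular for $v=z(h)$. With (8), this proves (4).

**Step 4: averaging over $w$.** For almost every $h$, the limit in (4) holds for all rational $w\in W$ at once. By uniform continuity of $U$, it then holds for all $w\in W$. Fix such an $h$, and write $z=z(h)$ and $b_N=b_N^h$.

For $y\in W$ we have $\Phi(z+y)=\langle F(z),U(z+y)\rangle$. So (3) and (4) give
$$\mathbb E_n\Phi\big(A_N^h(n)\big)-\mathbb E_n\Phi\big(z+b_N(n)+w\big)\to0\qquad\text{for every }w\in W.$$
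By dominated convergence, this remains true after averaging over $w$ in any fixed ball $B\subset W$.

Given $\eta>0$, Lemma 2 lets us choose $B$ so large that the average of $\Phi(z+b+w)$ over $w\in B$ is within $\eta$ of $M_{y\in W}\Phi(z+y)$ for every $b\in W$. Hence
$$\limsup_{N\to\infty}\big|\mathbb E_n\Phi\big(A_N^h(n)\big)-M_{y\in W}\Phi(z+y)\big|\le\eta .$$
Since $\eta$ is arbitrary, the induction is complete. ∎

## 5. Proof of Theorem 1

**Reduction to admissible functions.** If $k=0$, then $|a|\to\infty$ and, by L'Hôpital's rule, $a'\to0$. So $[a(n)]$ takes all but finitely many integer values of one sign, and it suffices to prove the theorem for $\sqrt x$ and $-\sqrt x$. In view of Lemma 3, we may assume in every case that $a$ is admissible.

**A correlation with positive mean.** Measuring distance in the maximum norm, define
$$f(x)=\max\{0,\ 1-4\operatorname{dist}(x,\Lambda)\},\qquad x\in\mathbb R^D .$$
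Since $\Lambda$ has positive upper density, the averages of $f$ over some sequence of growing balls have a positive limit. So there is an invariant mean $\mu$ on $\mathbb R^D$ with $\mu(f)>0$. Put
$$\delta=\mu(f)/3,\qquad \Phi(t)=\mu_x\prod_{q\in Q}f(x+tq).$$
Then $\Phi$ is a correlation on $\mathbb R$.

Take $K$ from Theorem S and let $C=\{1,\dots,K\}^D$. If the average of $f(x+tj)$ over $j\in C$ is at least $2\delta$, then $f(x+tj)\ge\delta$ for at least $\delta K^D$ values of $j$. These values contain a set $b+cQ$ with $b\in C$ and $1\le c\le K$. Hence, for all $x$ and $t$,
$$\sum_{b\in C}\sum_{c=1}^K\prod_{q\in Q}f(x+tb+ctq)\ \ge\ \delta^{|Q|}\Big(K^{-D}\sum_{j\in C}f(x+tj)-2\delta\Big).$$
Applying $\mu_x$ gives $K^D\sum_{c=1}^K\Phi(ct)\ge\delta^{|Q|+1}$. Averaging over $t$ in long intervals gives
$$M\Phi\ge\delta^{|Q|+1}K^{-D-1}>0 .$$

**Rounding.** Apply Theorem 4 to the correlation $t\mapsto\Phi(t-\frac12)$. It shows that, for all large $N$, some $n\in I_N$ satisfies $\Phi(a(n)-\frac12)>0$. In particular there are infinitely many such $n$.

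Fix one, and put $t=a(n)-\frac12$. Since $\Phi(t)>0$, there are $x\in\mathbb R^D$ and points $m_q\in\Lambda$ with
$$|x+tq-m_q|_\infty<\tfrac14\qquad\text{for all }q\in Q.$$
Let $e_i$ be a standard basis vector, and suppose that $q$ and $q+e_i$ both lie in $Q$. Then
$$|m_{q+e_i}-m_q-te_i|_\infty<\tfrac12.$$
An integer at distance less than $\frac12$ from $t$ lies strictly between $a(n)-1$ and $a(n)$, so it equals $[a(n)]$. Thus $m_{q+e_i}-m_q=[a(n)]e_i$. It follows that $m_q=m_0+[a(n)]q$ for every $q\in Q$, that is,
$$m_0+[a(n)]Q\subset\Lambda .$$
This proves Theorem 1, and with it Theorem A. ∎

## 6. Two remarks

**The ergodic form.** Let $T$ be a measure-preserving action of $\mathbb Z^D$ on a probability space $(\Omega,\nu)$, and let $\nu(E)>0$. Discard from $\Omega$ all null sets of the form $\bigcap_{j\in S}T^{-j}E$ with $S$ finite; there are countably many. By Fatou's lemma, some remaining point $\omega$ has a return set $\{j:T^j\omega\in E\}$ of positive upper density. Applying Theorem 1 to this set gives
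$$\nu\Big(\bigcap_{q\in Q}T^{-[a(n)]q}E\Big)>0$$
for infinitely many $n$. For $D=1$ this is Theorem A′ of [FW]. In general it is multiple recurrence along $[a(n)]$ for any number of commuting transformations.

**Scope.** The proof applies to every admissible function, whether or not it lies in a Hardy field. One example outside Theorem A is $\sqrt2x^3+x\log x$, which is admissible of order $4$. The proof does not cover functions such as $x^2+\log x$, which are treated for $D=1$ in [F].
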